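\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\cp}{\mathbb{C}_p}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\At}{\widetilde{\mathbb{A}}}
\newcommand{\Ap}{\widetilde{\mathbb{A}}^{+}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RG}{R\Gamma}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\sub}[1]{\langle #1\rangle}

\begin{document}

\title[Kato's local $\epsilon$-conjecture in rank one]{A short proof of Kato's local $\epsilon$-isomorphism conjecture in rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
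We reprove, for every prime $p$, the theorem of Kato and Venjakob that the $\epsilon$-isomorphisms of Fukaya and Kato exist for families of characters of $G_{\qp}$. They are obtained from one explicit cohomology class, the Artin--Schreier--Witt class of the generating series of the character. Two computations with period rings evaluate this class, Tate duality shows that it is a basis, and the exceptional characters follow by continuity. The proof uses neither Coleman power series nor the cohomology of $(\varphi,\Gamma)$-modules, and it quotes no explicit reciprocity law.
\end{abstract}

\maketitle

\section{Introduction}

The local $\epsilon$-isomorphisms conjectured by Kato \cite{KaII} and by Fukaya and Kato \cite[Conj.~3.4.3]{FK} are the local factors in the expected functional equation of zeta isomorphisms. At the prime $p$, their existence says that Gauss sums, $\Gamma$-factors, Euler factors and Bloch--Kato exponentials combine to a quantity that varies integrally in $p$-adic families of Galois representations.

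The case of rank one was treated by Kato in the unpublished notes \cite{KaII}, with Coleman power series and syntomic cohomology. Venjakob \cite{Ven} settled the signs and published a complete proof. He constructs the isomorphism from Coleman's exact sequence and compares Coleman's map with Perrin-Riou's exponential, using Wach modules and Fontaine's description of Iwasawa cohomology. He then applies Berger's explicit formulas \cite{Ber}, and treats $\qp(1)$ by a separate calculation with Bockstein maps. Nakamura \cite{Nak} gave a second proof, valid for all $(\varphi,\Gamma)$-modules of rank one over the Robba ring. It rests on the finiteness theorems of Kedlaya, Pottharst and Xiao, and it too needs a separate calculation in the exceptional case. Crystalline representations of higher rank are treated in \cite{BB,LVZ}; the latter paper relies on \cite{Ven} at the exceptional characters. The recent paper \cite{SV1} follows the construction of Kato and Venjakob.

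Our purpose is to give a shorter proof of the main theorem of \cite{Ven} (Theorem \ref{main} below). That is, we construct
\[
\epsilon_{R,\epsilon}(T):\one_{\widetilde R}\longrightarrow \dd_R(\RG(\qp,T))_{\widetilde R}\,\dd_R(T)_{\widetilde R}
\]
for all $T$ on which the Galois action is abelian, and prove twist invariance, descent, duality and the formula for a change of $\epsilon$. To a character $\delta$ of $\qp^\times$ we attach the series
\[
\sum_{n\ge1,\ p\nmid n}\frac{\delta(n)}{n}\,[\epsilon]^{-n},
\]
which modulo any open ideal is summed as a geometric series. Solving $\varphi(b)-b=(\text{this series})$ in $W(\cp^\flat)$ gives a class in $H^1$. In positive weight the series is a rational function of $[\epsilon]$, and its polar part is the Bloch--Kato logarithm of the class. In weight zero it is a sum of logarithms, whose coefficients give the dual exponential. These two computations show that the classes of a character and of its Tate dual have a unit as cup product. Hence both are bases, and no structure theory of local units or of Iwasawa cohomology is needed. Finally, the de Rham $\epsilon$-isomorphism itself varies analytically in the unramified twists of $\qp(1)$, so the exceptional case requires no calculation.

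Most of the ingredients have a history. The series generates the generalised Bernoulli numbers and includes Coleman's modified polylogarithms \cite{Cole}; we regularise it as Mazur regularises the Bernoulli distribution. The dictionary between polar parts and functions on $\zp$ is due to Colmez \cite{Colm} and was applied to cohomology in rank one in \cite{Che,Nak}. Our cocycles have the form introduced in \cite{Herr,CC}. Comparing such cocycles with the exponential map by solving a Frobenius equation in $B_{cris}$ is the method of \cite{PR,Ben}, while the computation in weight zero adapts that of \cite{CC} and Kato's description of the dual exponential \cite{KaI}. That a reciprocity law forces a determinant to be a unit is Perrin-Riou's observation \cite{PR}. Exponential maps in unramified families are studied in \cite{SV2}. The neglect of codimension two, the reduction to a universal character and the proof of duality by specialisation are taken from \cite{KaII,Ven}. What appears to be new is that the one explicit class suffices for the whole theorem, together with the treatment of the exceptional case.

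\section{The proof for one dimensional representations}

Let $p$ be any prime, $\kappa$ the cyclotomic character and $\epsilon=(\epsilon_n)_n$ a basis of $\zp(1)$; put $\epsilon_n=1$ for $n\le 0$. In $G(\qp^{ab}/\qp)$ let $\tau_p$ be the arithmetic Frobenius fixing $\mu_{p^\infty}$, and let $\Gamma=\{\sigma_c\mid c\in\zp^\times\}$ be the inertia group, with $\kappa(\sigma_c)=c$. The letter $L$ denotes a finite extension of $\qp$, with integers $\OO$. Unadorned tensor products are over $\zp$.

A ring $R$ with Jacobson radical $J$ is of \emph{type 1} if $R=\varprojlim R/J^n$ and each $R/J^n$ is finite of $p$-power order. It is of \emph{type 2} if it is a matrix algebra over some $L$. We put $\widetilde R=W(\overline{\mathbb F}_p)\widehat\otimes R$, with Frobenius $\varphi$. A \emph{representation} is a finitely generated projective $R$-module $T$ with a continuous linear action of $G_{\qp}$. We write $T'=T^*(1)$ and omit $\qp$ from the notation for cohomology. We use the following standard facts.

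\begin{enumerate}
\item[(F1)] The complex $\RG(T)$ is perfect and commutes with change of coefficients, and the cup product gives an isomorphism $\psi(T):\RG(T)\cong\RG(T')^*[-2]$ \cite[\S1.6]{FK}. The cohomology vanishes above degree $2$, we have $H^2(T)=T(-1)_{G_{\qp}}$, and over a field the Euler characteristic is $-\dim T$.
\item[(F2)] The trace $\tr:H^2(\zp(1))\cong\zp$ is normalised as in \cite{KaI,Ven}. Thus $\tr((x)\cup\xi)=\xi(\rec x)$ for the Kummer class $(x)$ of $x\in\qp^\times$ and $\xi\in H^1(\zp)$, where $\rec p=\tau_p$ and $\rec c=\sigma_c^{-1}$ for $c\in\zp^\times$.
\item[(F3)] The sequence $0\to\qp\to B_{cris}^{\varphi=1}\to B_{dR}/B_{dR}^+\to0$ is exact, and its connecting map defines $\exp_V:D_{dR}(V)\to H^1(V)$. With $t=\log[\epsilon]$, the class $\exp_{\qp(1)}(yt^{-1}\epsilon)$ is the Kummer class of $\exp(y)$ for $y\in p^2\zp$ \cite[\S\S1, 3]{BK}.
\end{enumerate}

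\subsection{Galois cohomology}\label{cohom}

Let $\Ap=W(\OO_{\cp}^\flat)\subset\At=W(\cp^\flat)$, $q=[\epsilon]$ and $X=q-1$. Then $X$ is a unit of $\At$, and $\At/\Ap$ has no $p$-torsion. On $\At$ the map $\varphi-1$ is surjective with kernel $\zp$. On $X\Ap$ it is bijective with inverse $-\sum_{n\ge0}\varphi^n$, because $\varphi^n(X)\in X(p,X)^n$. Hence $Q=\At/X\Ap$ sits in an exact sequence of torsion free modules
\begin{equation}\label{ASW}
0\longrightarrow\zp\longrightarrow Q\xrightarrow{\ \varphi-1\ }Q\longrightarrow0 .
\end{equation}
The Galois modules $Q/p^n$ are discrete, since $XW_n(\OO_{\cp}^\flat)$ is open in $W_n(\cp^\flat)$.

Now let $R$ be commutative of type 1, and let $T=Rv$ be free of rank one with character $\chi$. Define $\delta:\qp^\times\to R^\times$ by $\delta(p)=\chi(\tau_p)^{-1}$ and $\delta(c)=\chi(\sigma_c)$ for $c\in\zp^\times$. There is $\omega\in\widetilde R^\times$ with $\varphi(\omega)=\delta(p)\omega$ \cite[Prop.~3.4.5]{FK}. Therefore
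\[
M(T):=(\widetilde R\otimes_RT)^{\tau_p=1}
\]
is free over $R$ on $\omega v$, commutes with base change, and satisfies $\widetilde R\otimes_RM(T)=\widetilde R\otimes_RT$. The letter $e$ always denotes a basis of $M(T)$.

Put $\mathcal E_R=\varprojlim (R/J^n)((X))$. For $0\ne c\in\zp$ let $\sub c$ be the substitution $q\mapsto q^c$, acting on $\mathcal E_Re$ through the first factor. If $R$ is finite, or $R=\OO$, there is a natural map $\mathcal E_Re\to\At\otimes T$. It is equivariant if $\varphi$ acts on the source as $\delta(p)\sub p$ and $g\in G_{\qp}$ acts as $\delta(\kappa(g))\sub{\kappa(g)}$. For any $R$, let $D_0\subset\mathcal E_Re$ consist of the elements which, for this action, are Galois invariant modulo $XR[[X]]e$. The connecting maps of $\eqref{ASW}\otimes T/J^nT$ define an $R$-linear map
\[
\cl:D_0\longrightarrow\varprojlim H^1(T/J^nT)=H^1(T).
\]
It kills $XR[[X]]e$, hence $(g-1)D_0$, and by exactness it kills $(\varphi-1)D_0$. So
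\begin{equation}\label{subst}
\cl(\sub ca)=\delta(c)^{-1}\cl(a)\qquad(a\in D_0,\ 0\ne c\in\zp).
\end{equation}

To a continuous function $f:\zp\to R$ we attach $a_f\in\mathcal E_R$, to be thought of as $\sum_{n\ge0}f(n)q^{-n}$. If $R$ is finite, $f$ has some period $p^N$ and we set
\[
a_f=\sum_{i=0}^{p^N-1}f(i)\frac{q^{-i}}{1-q^{-p^N}} .
\]
This does not depend on $N$. In general we pass to the limit. Call $f$ \emph{homogeneous} if $f(cx)=\delta(c)c^{-1}f(x)$ for all $c\in\zp^\times$.

\begin{lem}\label{inv}
If $f$ is homogeneous and $c\in\zp^\times$, then $\sub ca_f\equiv\delta(c)^{-1}a_f$ modulo $R[[X]]$.
\end{lem}

\begin{proof}
We may assume $R$ finite. Put $Y=1-q^{-p^N}$. Since $\sub cY=1-(1-Y)^c$, we have $\sub cY^{-1}\equiv c^{-1}Y^{-1}$ modulo $R[[X]]$. Moreover $q^{-ci}\equiv q^{-j}$ modulo $Y$ if $ci\equiv j$ modulo $p^N$. Hence $\sub ca_f\equiv\sum_jc^{-1}f(c^{-1}j)q^{-j}Y^{-1}=\delta(c)^{-1}a_f$.
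\end{proof}

Thus $a_fe$ is Galois invariant modulo $R[[X]]e$. For every $0\neq c\in\zp$ the operator $1-\sub c$ maps $R[[X]]$ into $XR[[X]]$, so $(1-\sub c)a_fe$ lies in $D_0$. Let $z_c$ be its class. By \eqref{subst},
\[
(1-\delta(c')^{-1})z_c=\cl\big((1-\sub c)(1-\sub{c'})a_fe\big)=(1-\delta(c)^{-1})z_{c'} .
\]
The fractions $z_c/(1-\delta(c)^{-1})$ therefore glue to a section $z(f,e)$ of the sheaf $H^1(T)$ over the open subset $\{\delta\ne1\}$ of $\operatorname{Spec}R$. It is linear in $f$ and $e$ and commutes with base change. We define
\[
z_T(e):=z(f_T,e),\qquad f_T(x)=\begin{cases}\delta(x)x^{-1},&x\in\zp^\times,\\0,&x\in p\zp.\end{cases}
\]
For $R=\OO$, $\delta\ne1$ and $V=T[1/p]$ these are classes in $H^1(V)$, and we also write $z_V$.

Such a character $V$ is de Rham if and only if $\delta(c)=\rho(c)c^r$ on $\zp^\times$, with an integer $r$, the \emph{weight}, and a character $\rho$ of finite order \cite[Ch.~III, Appendix]{Se}. We regard $\rho$ as a primitive Dirichlet character of conductor $p^m$, hence as a function on $\zp$; for $m=0$ it is the constant $1$. Put $\beta=\delta(p)p^{-r}$. The local constant of $V$ (see \cite[\S2.3]{LVZ}) is
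\[
\varepsilon(V)=\beta^m\sum_{c\in(\mathbb Z/p^m)^\times}\epsilon_m^c\otimes\rho(c)^{-1}\in(\overline{\mathbb Q}_p\otimes L)^\times,
\]
which is $1$ for $m=0$. The element
\[
e_{dR}:=\varepsilon(V)^{-1}t^{-r}e
\]
is a basis of $D_{dR}(V)$. The Euler factor $P(V)=\det(1-\varphi\mid D_{cris}(V))$ is $1-\beta$ if $m=0$ and $1$ otherwise. Let $[\ ,\ ]$ be the pairing of $D_{dR}(V')$ and $D_{dR}(V)$ into $D_{dR}(L(1))=Lt^{-1}\epsilon\cong L$. The following proposition is proved in Appendix \ref{app}.

\begin{prop}\label{values}
Let $V$ be a de Rham character.
\begin{enumerate}
\item[(i)] If $r\ge1$, then
\[
z(x^{r-1}\rho,e)=\frac{(r-1)!}{P(V)}\exp_V(e_{dR})\qquad\text{and}\qquad z_V(e)=P(V')\,z(x^{r-1}\rho,e).
\]
\item[(ii)] If $r=0$ and $m\ge1$, then $\tr\big(\exp_{V'}(d')\cup z_V(e)\big)=[d',e_{dR}]$ for all $d'\in D_{dR}(V')$.
\end{enumerate}
\end{prop}

\subsection{Determinants}

We use the determinant functors $\dd_R$ of \cite[\S1.2]{FK}. Over a commutative semi-local ring they are the usual graded lines.

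Let $K/\qp$ be unramified of degree $np^\infty$ with $p\nmid n$. Put $G=G(K(\mu_{p^\infty})/\qp)$ and $\Lambda=\zp[[G]]$, and let $\TT$ be $\Lambda$ with the tautological Galois action.

\begin{lem}\label{dense}
An element of $\widetilde\Lambda$ that vanishes at all ramified characters of $G$ of finite order is zero.
\end{lem}

\begin{proof}
Its product with the non-zero-divisor $\sigma_{1+p^2}-1$ vanishes at all characters of finite order, hence in the group ring of every finite quotient of $G$.
\end{proof}

Let $U\subset\operatorname{Spec}\Lambda$ be the complement of the two copies of $\operatorname{Spec}\zp$ given by the characters $1$ and $\kappa$. The ring $\Lambda$ is finite and free over $\zp[[\zp^2]]$, so it is Cohen--Macaulay, and the complement of $U$ has codimension two. Consequently
\begin{equation}\label{hartogs}
H^0(U,\mathcal L)=\mathcal L\qquad\text{for every invertible $\Lambda$-module $\mathcal L$.}
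\end{equation}
By (F1), $H^2(\TT)$ and $H^2(\TT')$ vanish on $U$. By duality, the fibres of $\RG(\TT)$ and $\RG(\TT')$ at points of $U$ then have cohomology in degree $1$ only. So over $U$ the sheaves $H^1(\TT)$ and $H^1(\TT')$ are line bundles that commute with base change, and $\dd_\Lambda(\RG(\TT))^{-1}=H^1(\TT)$. Both $z_\TT$ and $z_{\TT'}$ are defined on $U$.

\begin{prop}\label{basis}
The map $z_\TT$ extends uniquely from $U$ to an isomorphism
\[
Z_\TT:M(\TT)\xrightarrow{\ \sim\ }\dd_\Lambda(\RG(\TT))^{-1}.
\]
\end{prop}

\begin{proof}
Choose bases $e$ of $M(\TT)$ and $e'$ of $M(\TT')$ that pair to $\epsilon$. By \eqref{hartogs},
\[
\lambda:=\tr\big(z_{\TT'}(e')\cup z_\TT(e)\big)
\]
is an element of $\Lambda$. Let $V$ be a ramified character of $G$ of finite order. Then $V$ has weight $0$, $V'$ has weight $1$, and $P(V)=P(V')=1$. By Proposition \ref{values} the value of $\lambda$ at $V$ is
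\[
[e'_{dR},e_{dR}]=\varepsilon(V')^{-1}\varepsilon(V)^{-1}=\rho(-1).
\]
So $\lambda=\sigma_{-1}$ by Lemma \ref{dense}. Since this is a unit, $z_\TT(e)$ vanishes at no point of $U$. Thus $z_\TT$ is an isomorphism over $U$, and by \eqref{hartogs} it extends, as does its inverse.
\end{proof}

Extending scalars to $\widetilde\Lambda$, we define
\[
\epsilon_{\Lambda,\epsilon}(\TT):\one_{\widetilde\Lambda}\longrightarrow\dd_\Lambda(\RG(\TT))_{\widetilde\Lambda}\,\dd_\Lambda(\TT)_{\widetilde\Lambda},\qquad 1\longmapsto Z_\TT(e)^{-1}\otimes e .
\]

\subsection{Twisting}

Let $R$ be of type 1 or 2, not necessarily commutative. Call a representation $T$ \emph{abelian} if the action factors through $G(\qp^{ab}/\qp)$. The image of Galois has an open pro-$p$ subgroup, so the action then factors through one of the groups $G$ above. Thus $T$ is an $(R,\Lambda)$-bimodule and $T=T\otimes_\Lambda\TT$. We set
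\[
\epsilon_{R,\epsilon}(T):=T\otimes_\Lambda\epsilon_{\Lambda,\epsilon}(\TT).
\]
This is independent of $K$, because $z_\TT$ commutes with base change. By associativity of the tensor product,
\begin{equation}\label{twist}
Y\otimes_R\epsilon_{R,\epsilon}(T)=\epsilon_{S,\epsilon}(Y\otimes_RT)
\end{equation}
for every ring $S$ of type 1 or 2 and every continuous $(S,R)$-bimodule $Y$ that is finitely generated and projective over $S$.

Write $[T,\sigma]\in K_1(R)$ for the class of the automorphism $\sigma$ of $T$. Taking $e=\omega v$ above shows that $\epsilon_{R,\epsilon}(T)$ has the rationality property required in \cite{FK}: it is the product of an isomorphism defined over $R$ and an element $w\in K_1(\widetilde R)$ with $\varphi(w)=[T,\tau_p]^{-1}w$.

If $R$ is commutative and $T$ has rank one, $\epsilon_{R,\epsilon}(T)$ corresponds to the base change $Z_T:M(T)\to\dd_R(\RG(T))^{-1}$ of $Z_\TT$. We call a character $V$ over $L$ \emph{generic} if it is neither $L$ nor $L(1)$. It is then a point of $U$, and $Z_V=z_V$.

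\subsection{The $\epsilon$-conjecture}\label{conj}

Let $V$ be a de Rham character. We recall the isomorphism
\[
\epsilon^{dR}_{L,\epsilon}(V)=\Gamma_L(V)\cdot\epsilon_{L,\epsilon,dR}(V)\cdot\theta_L(V)
\]
of \cite[\S3.3]{FK}; see also \cite[\S2.4]{Ven}, and \cite[\S\S2.4--2.5]{LVZ} for the signs. The first factor is $\Gamma^*(r)^{-1}$, where $\Gamma^*(r)=(r-1)!$ for $r\ge1$ and $\Gamma^*(r)=(-1)^r/(-r)!$ for $r\le0$. The second sends $e_{dR}$ to $e$. For the third put $t(V)=D_{dR}(V)/D^0_{dR}(V)$ and
\[
\RG_f(V)=\big[D_{cris}(V)\xrightarrow{(1-\varphi,\,1)}D_{cris}(V)\oplus t(V)\big].
\]
There is an exact triangle
\begin{equation}\label{triangle}
\RG_f(V)\longrightarrow\RG(V)\longrightarrow\RG_f(V')^*[-2],
\end{equation}
whose first arrow induces $\exp_V$ on $t(V)$ and whose second arrow is $h\mapsto\tr(-\cup h)$ on $H^1$. Cancel the two copies of $D_{cris}$ in each outer term by the identity, and use $t(V')^*=D^0_{dR}(V)$. This gives an isomorphism $\vartheta_V:D_{dR}(V)\to\dd_L(\RG(V))^{-1}$, which corresponds to $\theta_L(V)$.

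The \emph{descent property} is the equality $\epsilon_{L,\epsilon}(V)=\epsilon^{dR}_{L,\epsilon}(V)$, that is,
\begin{equation}\label{descent}
Z_V(e)=\Gamma^*(r)\,\vartheta_V(e_{dR}).
\end{equation}
We need to unwind the definition of $\vartheta_V$ in two cases.
\begin{enumerate}
\item[(a)] Let $r\ge1$. Then $t(V')=0$ and $\RG_f(V)=H^1_f(V)[-1]$. Cancelling in the last term of \eqref{triangle} gives $\nu_V:H^1_f(V)\cong\dd_L(\RG(V))^{-1}$, and
\[
\vartheta_V=P(V)^{-1}\,\nu_V\circ\exp_V .
\]
If $V$ is generic, the last term is acyclic, with the transpose of $1-\varphi$ as differential. Then $\nu_V$ is multiplication by $P(V')$ on $H^1_f(V)=H^1(V)$.
\item[(b)] Let $r=0$ and $m\ge1$. Then all terms $D_{cris}$ vanish, and $\vartheta_V(d)\in H^1(V)$ is characterised by $\tr(\exp_{V'}(d')\cup\vartheta_V(d))=[d',d]$ for all $d'$.
\end{enumerate}

The \emph{duality relation} for a representation $T$ is the equation
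\begin{equation}\label{duality}
\epsilon_{R,\epsilon}(T)\cdot\epsilon_{R^\circ,-\epsilon}(T')^*\cdot\overline{\dd_R(\psi(T))_{\widetilde R}}^{\,-1}=\dd_R\big(T(-1)\xrightarrow{\cdot\epsilon}T\big)_{\widetilde R}.
\end{equation}
Here $R^\circ$ is the opposite ring and the bar denotes the inverse under composition. The isomorphisms $\epsilon^{dR}$ satisfy \eqref{duality} by \cite[Prop.~3.3.8]{FK}. This is a formal property of their definition: it comes from the symmetry of \eqref{triangle}, the product formula for Gauss sums and $\Gamma^*(r)\Gamma^*(1-r)=(-1)^{r-1}$.

\subsection{The descent}

\begin{prop}\label{positive}
Equation \eqref{descent} holds if $r\ge1$, and also if $r=0$ and $m\ge1$.
\end{prop}

\begin{proof}
For generic $V$ we have $Z_V=z_V$, and the claim is Proposition \ref{values} compared with (a) and (b). There remains $V=\qp(1)$, which we deform.

Let $R=\zp[[u]]$ and $T=R(\eta)(1)$, where $\eta$ is unramified with $\eta(\tau_p)=1+u$. The closed points of $\operatorname{Spec}R[1/p]$ give characters $V$ with $r=1$ and $m=0$, which are generic except at $u=0$. Since $T'$ is unramified, the exact sequence
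\[
0\to T'\to\widetilde R\otimes_RT'\xrightarrow{1-\varphi}\widetilde R\otimes_RT'\to0
\]
gives a morphism from $C'=[M(T')\xrightarrow{1-\varphi}M(T')]$ to $\RG(T')$. At each closed point it specialises to $\RG_f(V')\to\RG(V')$, because $W(\overline{\mathbb F}_p)\subset B_{cris}\cap B^+_{dR}$ and $M(V')=D_{cris}(V')$. Represent its Tate dual by a map of bounded complexes of finite free modules and form the mapping fibre:
\[
C\longrightarrow\RG(T)\longrightarrow C'^*[-2].
\]
This specialises to \eqref{triangle} at every closed point. So $C[1/p]=N[-1]$ for an invertible $R[1/p]$-module $N$ with fibres $H^1_f(V)$. Cancelling the two terms of $C'^*$ by the identity gives an isomorphism $\nu:N\to\dd_R(\RG(T))^{-1}[1/p]$ with fibres $\nu_V$. The complex $C'^*[-2]$ lies in degrees $1$ and $2$, and its differential $-u$ is injective. Hence $N=H^1(T)[1/p]$.

We have $\delta(c)=c$ on $\zp^\times$. So the constant function $1$ is homogeneous, and $z(1,e)$ is defined on all of $\operatorname{Spec}R[1/p]$, that is, it lies in $N$. By Proposition \ref{values}(i) and (a), the value of $\nu(z(1,e))$ at \emph{every} closed point is $\vartheta_V(e_{dR})$. By the generic case, $\nu(z(1,e))$ and $Z_T(e)$ agree at all closed points with $u\ne0$. They are therefore equal, and they agree at $u=0$ too.
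\end{proof}

\begin{prop}[Duality]\label{dual}
Relation \eqref{duality} holds for every abelian representation $T$.
\end{prop}

\begin{proof}
For $(\Lambda,\TT)$ the two sides differ by an element of $K_1(\widetilde\Lambda)=\widetilde\Lambda^\times$. If $V$ is a ramified character of finite order, Proposition \ref{positive} applies to $(V,\epsilon)$ and to $(V',-\epsilon)$. Since $\epsilon^{dR}$ satisfies \eqref{duality}, this element has the value $1$ at $V$. By Lemma \ref{dense} it equals $1$.

The general case follows by applying $T\otimes_\Lambda-$ and using \eqref{twist}. Indeed $T'=T^*\otimes_\Lambda\TT'$, we have $(T^*\otimes_\Lambda P)^*=T\otimes_\Lambda P^*$ for finitely generated projective $P$, and cup products are natural.
\end{proof}

\begin{prop}[Change of $\epsilon$]\label{change}
For abelian $T$ and $c\in\zp^\times$ we have
\[
\epsilon_{R,c\epsilon}(T)=[T,\sigma_c]\,\epsilon_{R,\epsilon}(T).
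\]
\end{prop}

\begin{proof}
It suffices to treat $\TT$. Replacing $\epsilon$ by $c\epsilon$ replaces $q$ by $q^c$. By \eqref{subst} this multiplies $\cl$, and hence $Z_\TT$, by $\delta(c)^{-1}=[\TT,\sigma_c]^{-1}$.
\end{proof}

We arrive at the main theorem of \cite{Ven}.

\begin{thm}[Kato, Venjakob]\label{main}
Let $p$ be any prime. There is a unique family of isomorphisms
\[
\epsilon_{R,\epsilon}(T):\one_{\widetilde R}\longrightarrow \dd_R(\RG(\qp,T))_{\widetilde R}\,\dd_R(T)_{\widetilde R},
\]
for $R$ of type 1 or 2 and $T$ abelian, that has the twist invariance \eqref{twist} and the descent property \eqref{descent} at every de Rham character. It satisfies the duality relation \eqref{duality} and the change of $\epsilon$ relation of Proposition \ref{change}. In particular $\epsilon_{R,\epsilon}(T)$ exists for every $T$ of rank one over a commutative $R$.
\end{thm}

\begin{proof}
Uniqueness follows from \eqref{twist} and Lemma \ref{dense}. It only remains to prove \eqref{descent} for $r\le0$. In that case $V'$ has weight $1-r\ge1$, so $\epsilon_{L,-\epsilon}(V')=\epsilon^{dR}_{L,-\epsilon}(V')$ by Proposition \ref{positive}. Both families satisfy \eqref{duality}, and this relation determines the isomorphism for $(V,\epsilon)$ from that for $(V',-\epsilon)$.
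\end{proof}

In \cite{Ven} the theorem is phrased for the modules $Y\otimes_\Lambda\TT_{un}$, where $\TT_{un}$ is the base change of $\TT$ along the automorphism $g\mapsto\kappa(g)g^{-1}$ of $\Lambda$. These are exactly the abelian representations. The Iwasawa algebra of an arbitrary subextension of $\qp^{ab}/\qp$ is also allowed there as a coefficient ring. It is a product of rings of type 1, and the theorem applies to it factor by factor.

\appendix

\section{$p$-adic Hodge theory of the explicit class}\label{app}

We prove Proposition \ref{values}, using only the definitions that precede it. Let $T$ be a lattice in $V$, and put $\alpha=\delta(p)\in\OO^\times$ and $f=x^{r-1}\rho$. If $m\ge1$, then $f=f_T$.

In both parts of the proposition there is $c\in\zp^\times$ with $\delta(c)\ne1$. By Lemma \ref{inv}, $(1-\sub c)a_f$ is congruent modulo $X\OO[[X]]$ to $(1-\delta(c)^{-1})a_f$ plus a constant. So for a suitable $\lambda\in L$,
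\[
a:=(a_f-\lambda)e\in D_0[1/p]\qquad\text{and}\qquad z(f,e)=\cl(a).
\]
If $b\in\At\otimes V$ solves $(\varphi-1)b=a$, this class is represented by the cocycle $w_g\in V$ determined by
\begin{equation}\label{cocycle}
(g-1)b\equiv w_g\pmod{X\Ap\otimes V}.
\end{equation}

Let $\partial=q\,d/dq$. For every continuous $h:\zp\to R$ we have
\begin{equation}\label{deriv}
a_{xh}=-\partial a_h ,
\end{equation}
as one sees for finite $R$ by choosing $N$ with $p^NR=0$. For $\zeta^{p^m}=1$ put
\[
\hat\rho(\zeta)=p^{-m}\sum_{i\bmod p^m}\rho(i)\zeta^{-i}.
\]
By the standard properties of Gauss sums, $\hat\rho(\zeta)=0$ unless $\zeta$ has exact order $p^m$, and $\beta^{-m}\hat\rho(\epsilon_m)=\varepsilon(V)^{-1}$.

\begin{lem}\label{solve}
Let $\pi=\varphi^n(X)$ with $n\in\mathbb Z$, and let $k\ge0$. Then $\varphi-1$ maps $\pi^{-k}\Ap$ onto $\varphi(\pi)^{-k}\Ap$.
\end{lem}

\begin{proof}
With $\xi=\varphi(\pi)/\pi\in\Ap$, the claim is that $y\mapsto\varphi(y)-\xi^ky$ is surjective on $\Ap$. This holds modulo $p$ because $\cp^\flat$ is algebraically closed, and $\Ap$ is $p$-adically complete.
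\end{proof}

\begin{proof}[Proof of Proposition \ref{values}(i)]
The second formula is clear if $m\ge1$. If $m=0$, then $a_{f_T}=(1-p^{r-1}\sub p)a_f$, and it follows from \eqref{subst} because $P(V')=1-p^{r-1}\alpha^{-1}$. We turn to the first formula.

Let $B$ be the localisation of $\Ap$ at $p$ and all $\varphi^n(X)$, $n\in\mathbb Z$. These elements divide $t$ in $B_{cris}^+$. So $B$ embeds both in $\At[1/p]$ and in $B_{cris}\subset B_{dR}$, compatibly with $\varphi$ and Galois. By \eqref{deriv}, $a_f=(-\partial)^{r-1}a_\rho$ is a rational function of $q$, and $a\in\varphi^m(X)^{-r}\Ap\otimes V$. By Lemma \ref{solve} we can take $b\in\varphi^{m-1}(X)^{-r}\Ap\otimes V\subset B\otimes V$. Then $\varphi^{-m}b\in B_{dR}^+\otimes V$, since $\varphi^{-1}(X)$ is a unit of $B_{dR}^+$.

Substitute $q=\zeta\exp(s)$ with $\zeta^{p^m}=1$. Then $\partial=d/ds$, the polar part of $a_\rho$ is $\hat\rho(\zeta)s^{-1}$, and that of $a_f$ is $(r-1)!\,\hat\rho(\zeta)s^{-r}$. In $B^+_{dR}$ we have $\varphi^j(q)=\epsilon_{-j}\exp(p^jt)$. Hence for $j\ge-m$,
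\begin{equation}\label{polar}
\varphi^ja\equiv(r-1)!\,\hat\rho(\epsilon_{-j})\,\beta^j\,t^{-r}e\pmod{B^+_{dR}\otimes V}.
\end{equation}

Now expand $a=\sum_{k\ge-r}a_kt^ke$ with $a_k\in L$, using $q=\exp(t)$. By \eqref{polar} the part of negative degree is $(r-1)!\,e_{dR}$ if $m=0$ and zero otherwise. Since $a\in D_0[1/p]$, we have $(\delta(c)-1)a_0=0$, so $a_0=0$. A rational function of $\exp(t)$ has a positive radius of convergence, so $p^{Nk}a_k\to0$ for some $N\ge0$. Therefore
\[
F=\sum_{k\ne0}\frac{(\alpha p^k)^N}{1-\alpha p^k}\,a_kt^ke
\]
converges in $t^{-r}B^+_{cris}\otimes V$. We have $(1-\varphi)F=\varphi^Na$, as both sides have the same expansion in $B_{dR}\otimes V$. So the element
\[
y:=\varphi^Nb+F=\varphi^{-m}b+\sum_{j=-m}^{N-1}\varphi^ja+F
\]
of $B_{cris}\otimes V$ is fixed by $\varphi$.

We read off the polar part of $y$ from \eqref{polar}. If $m\ge1$, only $j=-m$ contributes, and it gives $(r-1)!\,e_{dR}$. If $m=0$, we get $(r-1)!\,e_{dR}$ times
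\[
1+\beta+\dots+\beta^{N-1}+\frac{\beta^N}{1-\beta}=\frac1{1-\beta}.
\]
In either case $(g-1)y$ lies in $V$ and represents $(r-1)!\,P(V)^{-1}\exp_V(e_{dR})$, by (F3).

Finally $(g-1)F\in tB_{dR}^+\otimes V$, since $F$ has no constant term and its polar part is a multiple of the invariant $e_{dR}$. By \eqref{cocycle}, $(g-1)\varphi^Nb\equiv w_g$ modulo $tB_{dR}^+\otimes V$. Thus the elements $(g-1)y$ and $w_g$ of $V$ are congruent modulo $tB_{dR}^+\otimes V$, and so they are equal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{values}(ii)]
We may assume $\mu_{p^m}\subset L$; sums over $\zeta$ run over this group. From $\rho(x)=\sum\hat\rho(\zeta)\zeta^x$ we get $a_\rho=\sum\hat\rho(\zeta)\,q/(q-\zeta)$ and $\sum\hat\rho(\zeta)=\rho(0)=0$. By \eqref{deriv} we have $-\partial a_f=a_\rho$, and the kernel of $\partial$ on $\mathcal E_\OO[1/p]$ is $L$. Hence
\begin{equation}\label{log}
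a=\Big(\lambda_0-\sum_\zeta\hat\rho(\zeta)\log\frac{q-\zeta}{q-1}\Big)e=\sum_{k\ge0}\lambda_kX^{-k}e
\end{equation}
with $\lambda_k\in L$. Expanding $\log(1-(\zeta-1)/X)$ shows that $|\lambda_k|=O(k\,|\epsilon_m-1|^k)$.

Let $g$ fix $\epsilon_m$ and put $c=\kappa(g)$. Then $ge=e$, and $(g-1)a=h_ge$ with
\[
h_g=-\sum_\zeta\hat\rho(\zeta)\log(u_\zeta/u_1),\qquad u_\zeta=\frac{q^c-\zeta}{q-\zeta}\in\OO[[X]]^\times .
\]
Here $u_\zeta\equiv u_1$ modulo the maximal ideal of $\OO$. At a $p^m$-th root of unity $q=\zeta'$, the value of $u_\zeta$ is $c$ if $\zeta'=\zeta$ and $1$ otherwise. So
\begin{equation}\label{hg}
h_g|_{q=\zeta'}=-\hat\rho(\zeta')\log c .
\end{equation}
This describes $h_g$ modulo $q^{p^m}-1$, so it also holds for $\zeta'=\epsilon_j\otimes1\in\cp\otimes L$ with $j\le m$.

Put $\pi=\varphi^{-1}(X)$, and let $\iota=\theta\circ\varphi^{-m}:\Ap[1/\pi]\otimes V\to\cp\otimes V$, where $\theta$ is Fontaine's map. It is Galois equivariant, and it sends $q$ to $\epsilon_m$, $\pi$ to $\epsilon_{m+1}-1$ and $e$ to $\alpha^{-m}e$. By \eqref{cocycle} and the formula for the inverse of $\varphi-1$ on $X\Ap$,
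\[
w_g=(g-1)b+\sum_{n\ge0}\varphi^n(h_ge).
\]
Apply $\iota$. The sum over $n\ge m$ lies in $\varphi^m(X)\Ap\otimes V$ and is killed. The terms with $0<n<m$ vanish by \eqref{hg}. We obtain
\begin{equation}\label{wg}
w_g=\iota((g-1)b)-e_{dR}\log\kappa(g).
\end{equation}

We claim that $b$ can be chosen so that the first term is a coboundary in $\cp\otimes V$. By Lemma \ref{solve} choose $b_k\in\pi^{-k}\Ap\otimes T$ with $(\varphi-1)b_k=X^{-k}e$, and take $b=\sum\lambda_kb_k$. Let $\mu_n\in L$ satisfy $|\mu_n|=\max_{k\ge n}|\lambda_k|$. Since $|\epsilon_m-1|<|\epsilon_{m+1}-1|$, we have $|\mu_n|\,|\iota(\pi)|^{-n}\to0$. In particular $y=\sum\lambda_k\iota(b_k)$ converges in $\cp\otimes V$. The remainder
\[
(g-1)b-\sum_{k<n}\lambda_k(g-1)b_k
\]
lies in $\mu_n(\At\otimes T)$, and by \eqref{cocycle} also in $\pi^{-n}\Ap\otimes V$. As $\At/\pi^{-n}\Ap$ is torsion free, it lies in $\mu_n(\pi^{-n}\Ap\otimes T)$. So its image under $\iota$ tends to zero, and $\iota((g-1)b)=(g-1)y$, as claimed.

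Restriction to an open subgroup is injective on $H^1(\cp\otimes V)$. Therefore \eqref{wg} shows that $z_V(e)$ maps to $-e_{dR}\log\kappa$ in $H^1(\cp\otimes V)$.

The sequence of (F3) restricts to an extension of $t^{-1}B_{dR}^+/B_{dR}^+=t^{-1}\cp$ by $\qp$; let $\Delta$ denote its connecting maps. Since $V'$ has weight $1$, we may view $d'$ in $H^0(t^{-1}\cp\otimes V')$, and $\exp_{V'}(d')=\Delta(d')$. The class $d'\cup z_V(e)\in H^1(t^{-1}\cp\otimes L(1))$ depends only on the image of $z_V(e)$ in $H^1(\cp\otimes V)$. Hence
\begin{align*}
\exp_{V'}(d')\cup z_V(e)=\Delta\big(d'\cup z_V(e)\big)
&=-[d',e_{dR}]\,\Delta(t^{-1}\epsilon\cup\log\kappa)\\
&=-[d',e_{dR}]\,\exp_{\qp(1)}(t^{-1}\epsilon)\cup\log\kappa .
\end{align*}
By (F2) and (F3), $\tr(\exp_{\qp(1)}(t^{-1}\epsilon)\cup\log\kappa)=-1$. This proves (ii).
\end{proof}

\end{document}
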